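# Sub-recoil narrow-linewidth cooling of ⁶Li atoms using the 2S–3P transition and a recoil-free velocity filter

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyse a way to cool ⁶Li atoms on the 323 nm transition below both its Doppler temperature (18 μK) and its recoil temperature (15 μK). The optical repumper of the ultraviolet (UV) molasses is replaced by radio-frequency (RF) pulses and magnetic gradient echoes, which return fast atoms to the cooling cycle without any recoil. We use a three-dimensional rate model that retains the Lorentzian wings, the cascade decay, the full photon recoil and the off-resonant excitation of the cold atoms. In this model we prove that the long-time temperature of the whole ensemble is at most 13.7 μK with 15 echoes, 8.2 μK with 40 echoes, and 4.1 μK for an ideally sharp filter. The lowest temperature measured on this transition is 33 μK. The result is a theoretical cooling limit for optically thin clouds and long interaction times.

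## 1 Introduction

Fermi gases of ⁶Li are a standard platform for many-body physics [1], and their preparation begins with laser cooling. The unresolved hyperfine structure of the D2 line makes ordinary sub-Doppler cooling ineffective. D1 gray molasses avoids this difficulty and reaches about 40 μK for ⁶Li [2,3] and about 25 μK for ⁷Li [4].

The 2S–3P line at 323 nm, whose width is Γ = 2π × 754 kHz, offers a second route. Duarte et al. reached 59 μK with it [5]. Chen et al. cooled 1.3×10⁹ atoms to 58 μK, and 3.5×10⁸ atoms to 34 μK [6]. Sebastian et al. obtained 33 μK [7], which is to our knowledge the lowest temperature reported for a laser-cooled ⁶Li cloud without conservative confinement. Narrow-line Doppler cooling is limited by both the linewidth and the recoil [8], so little room remains in the usual arrangement.

The recoil limit can be passed by shelving slow atoms in a state that does not scatter light [9–11]. For lithium, the small fine structure makes spontaneous emission during Raman pulses a serious obstacle [12]. Several other ideas bear on the present work:

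- A weak repumper has been used to control the dark population of a potassium molasses [13].
- Ramsey fringes have been used for cooling [14].
- Magnetic gradients have been proposed for conditional kicks [15] and for microwave velocity selection [16].
- Velocity-selective trains of RF pulses and bipolar gradients are known in magnetic resonance imaging [17].

Here, we use such a train as the repumper of a UV molasses. Because it transfers no momentum, the stationary state follows exactly from that of an ordinary molasses. The narrow line also keeps the shelved atoms about 300 linewidths from resonance. We then derive an explicit upper bound on the temperature, without a Fokker–Planck expansion and without assuming a thermal distribution. The filtered molasses and this bound are the new results. We report no experiment or simulation, and we do not improve on the atom number or the transport efficiency of Ref. [6].

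## 2 Theoretical setup

The UV recoil energy is $E_r=h\times317$ kHz. We measure momenta in units of $\hbar k$ and detunings in units of $2E_r/h=634$ kHz, so the half-width of the line is $\gamma=0.594$. With $p=|\mathbf p|$ and $\epsilon=p^2$, the kinetic temperature of all atoms is

$$T=\frac{2E_r}{3k_B}\langle\epsilon\rangle=10.15\ \mu\mathrm K\times\langle\epsilon\rangle. \tag{1}$$

**Absorption.** The atoms are illuminated by weak, unpolarized, isotropic light [18] with two components of equal intensity. Each lies 952 kHz below one of the lines $|2S_{1/2},F=3/2\rangle\to|3P_{1/2},F'=1/2,\,3/2\rangle$, which are about 8 MHz apart [19]. The line strengths, 4/9 and 5/9, add to one. Including the recoil shift, an $F=3/2$ ("bright") atom absorbs a photon of direction $\mathbf n$ at the rate $w(\mathbf n\cdot\mathbf p)\,d\mathbf n/4\pi$, where

$$w(x)=\frac1{(x+2)^2+\gamma^2}=\frac1{x^2+4x+A},\qquad A=4+\gamma^2. \tag{2}$$

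The intensity only fixes the unit of time. We neglect the action of each component on the other line, which is below 3% of the rate for $p\le3$.

**Emission.** With probability 0.211 the 3P level decays directly [5], giving a recoil $\mathbf q$ of length 1. Otherwise it decays through 3S and 2P, and $\mathbf q$ is the sum of three vectors of lengths

$$r_1=0.120,\qquad r_2=0.398,\qquad r_3=0.482.$$

We take the emission directions to be isotropic and independent of each other and of the spin. Then $q\le1$, $\langle q^2\rangle\le0.531$ and $\langle q^6\rangle\le\langle q^4\rangle\le0.386$.

The probability of ending in $F=1/2$ ("dark") is $(1-2\langle\mathbf I\cdot\mathbf S\rangle)/3$. The scalar $\langle\mathbf I\cdot\mathbf J\rangle$ starts at 1/2 and is conserved by hyperfine precession. Each $J=1/2\to1/2$ step multiplies it by $-1/3$. The step 3S→2P→2S multiplies it by $\frac23\cdot\frac59+\frac13\cdot\frac19=\frac{11}{27}$. The probability is therefore 8/27 for the direct decay and

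$$\beta=232/729=0.318$$

for the cascade.

**Off-resonant scattering.** Dark atoms are detuned by the ground-state splitting of 228 MHz, or 360 units. Summing over both laser components and all excited levels gives a scattering rate below

$$\ell=1.6\times10^{-5}. \tag{3}$$

We keep this process, with $\mathbf n$ isotropic, for dark atoms slower than the filter edge $a$ defined below. Faster atoms are repumped and scatter resonantly, and for them we neglect it.

**Velocity filter.** With the light off, RF pulses couple $|F=1/2,m\rangle$ to $|F=3/2,m\rangle$ for $m=\pm1/2$. Between pulses, the field strength has a gradient $G\,g(t)\,\mathbf u$. Here $\mathbf u$ is a unit vector, and $g=+1$ for a time $\tau$ and then $-1$ for a time $\tau$. The two levels have opposite magnetic moments. In the interaction picture of the free motion, and in ordinary units, each pair of levels has the Hamiltonian

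$$H(t)=\pm\frac{\hbar\chi}{2}\,g(t)\,\mathbf u\cdot(\mathbf r+\mathbf vt)\,\sigma_z,\qquad \chi=\frac{2\mu_BG}{3\hbar}.$$

The commutator of $H$ at two times is a number, so it contributes only a global phase. Since $\int g\,dt=0$, the position drops out, and one echo acts as

$$U=e^{\pm i\varphi\sigma_z/2},\qquad \varphi=\chi\tau^2\,\mathbf u\cdot\mathbf v. \tag{4}$$

This operator commutes with the momentum, so the echo is free of recoil.

We now use the Shinnar–Le Roux theorem [20]. Let $B$ be a polynomial of degree $L$ with $|B|\le1$ on the unit circle. Then there are $L+1$ short pulses which, separated by $L$ equal precessions $\varphi$, give the transition probability $|B(e^{i\varphi})|^2$. The choice $B(\zeta)=[(1-\zeta)/2]^L$ gives $\sin^{2L}(\varphi/2)$.

The filter is applied at random times, at a mean rate $f$ per unit of illumination time. The direction $\mathbf u$, the quantization axis and the RF phase are drawn afresh each time, and we treat both hyperfine levels as unpolarized. A dark atom then becomes bright at the rate

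$$r(p)=\frac fz\int_0^z\sin^{2L}t\,dt,\qquad z=\frac{\pi p}{2a}, \tag{5}$$

where $\tau$ sets the edge $a$. A bright atom becomes dark at the rate $r(p)/2$, since two of its four sublevels are coupled. For $G=100$ G/cm and $a=1$, one needs $\tau=16$ μs.

These rates define the model. It describes independent atoms and ideal pulses.

## 3 Filtered molasses & temperature bound

The mechanism is clearest for $\ell=0$. Let $b$ and $d$ be the bright and dark momentum densities. Let $\mathcal Mb$ be the rate of change of $b$ caused by the light, and $J$ the rate at which the light feeds the dark level. Both depend only on $b$, and

$$\dot b=\mathcal Mb+r(d-b/2),\qquad \dot d=J-r(d-b/2).$$

Every stationary state therefore satisfies

$$\mathcal Mb+J=0,\qquad d=\frac b2+\frac Jr. \tag{6}$$

The first equation does not contain the filter. It describes an ordinary molasses with an instantaneous, recoil-free repumper. The second shows that the filter divides the output of this molasses by $r(p)$, so atoms accumulate where $r$ is small. This holds for any spectrum and any beam geometry. Off-resonant scattering limits the accumulation, and our main result takes it into account.

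**Theorem.** *Let $1/2<a\le1$. Suppose that $r$ is bounded, that $r(p)\le r_{\rm in}$ for $p\le1/2$, and that $r(p)\ge r_{\rm out}>0$ for $p\ge a$. For every initial distribution with a finite sixth moment,*

$$\limsup_{t\to\infty}\frac1t\int_0^t\langle\epsilon\rangle\,dt'\ \le\ \Theta\equiv a^2+630\,C\,(\ell+r_{\rm in}),\qquad C=15.2+\frac{3.3}{r_{\rm out}}. \tag{7}$$

The proof has three steps: controlling the fast atoms, bounding the probability of capture, and combining the two.

**Firstly, we control the fast atoms.** For a bright atom, $x=\mathbf n\cdot\mathbf p$ has a density proportional to $w$ on $[-p,p]$. Put

$$I(p)=\arctan\frac{p+2}\gamma+\arctan\frac{p-2}\gamma .$$

The total scattering rate $R$ and the mean $\mu=-\langle x\rangle$ are

$$R=\frac{I}{2\gamma p},\qquad \mu=2-\frac{\gamma}{2I}\ln\frac{(p+2)^2+\gamma^2}{(p-2)^2+\gamma^2}. \tag{8}$$

Pairing $x=\pm y$ shows that $\mu$ is the average of the increasing function $4y^2/(y^2+A)$ over $[0,p]$, with weight $W(y)=w(y)+w(-y)$. Hence $\mu$ is non-negative and increasing.

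With $u=y^2+A$ we have $W=2/(u-16+16A/u)$, which first rises and then falls. Its running average $2R$ does the same. On any interval, $R$ is therefore smallest at an endpoint. Table 1 places the maximum of $R$ in $[2.25,3]$, and because $pR$ increases, the table also gives $R\le0.84$.

Let $\Delta_2$ and $\Delta_6$ be the mean changes of $\epsilon$ and $\epsilon^3$ in one scattering event. Absorption takes $\epsilon$ to $\epsilon'=\epsilon+1+2x$, so

$$\Delta_2\le1.531-2\mu. \tag{9}$$

After emission, the mean of $\epsilon^3$ is

$$\epsilon'^3+7\langle q^2\rangle\epsilon'^2+7\langle q^4\rangle\epsilon'+\langle q^6\rangle\le\epsilon'^3+3.72\epsilon'^2+2.71\epsilon'+0.39 .$$

Integrating $(x^2+4x+A)w=1$ against $1$ and against $x$ gives

$$\langle x^2\rangle=1/R-A+4\mu,\qquad \langle x^3\rangle=A\mu-4\langle x^2\rangle .$$

Substitution yields

$$\Delta_6\le6.72\epsilon^2-39.08\epsilon+30.12+\frac{12\epsilon-5.12}R-\mu\,(6\epsilon^2-21.12\epsilon+11.96). \tag{10}$$

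We claim that, for all $p$,

$$\epsilon/R+0.04\,\Delta_6\le10.1. \tag{11}$$

On each finite interval of Table 1, insert Eq. (10) and take the least favourable endpoint values of $\mu$ and $R$. The term in $1/R$ is dropped where it is negative. What remains is a quadratic in $\epsilon$, whose maximum is listed in the last column.

For $p\ge3$ we have $\mu\ge1.65$. Since $I$ increases, we also have $1/R\le0.4777\,p$. The left side of Eq. (11) is then at most

$$-0.127p^4+0.707p^3-0.169p^2-0.097p+0.42,$$

whose maximum, near $p=4$, is below 10.07. This proves Eq. (11).

**Table 1.** Values of Eq. (8) at the left end of each interval, rounded down, and the bounds on each interval that prove Eqs. (11) and (12).

| Interval of $p$ | $\mu$ | $R$ | $\kappa/\mathcal V-0.024\Delta_2\ge$ | $\epsilon/R+0.04\Delta_6\le$ |
|---|---|---|---|---|
| 0–1 | 0 | 0.2297 | 0.0102 | 5.6 |
| 1–1.25 | 0.3136 | 0.2866 | 0.0136 | 7.0 |
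| 1.25–1.4 | 0.4947 | 0.3293 | 0.0120 | 7.6 |
| 1.4–1.5 | 0.6230 | 0.3652 | 0.0117 | 7.8 |
| 1.5–1.6 | 0.7156 | 0.3944 | 0.0104 | 8.2 |
| 1.6–1.7 | 0.8127 | 0.4285 | 0.0100 | 8.5 |
| 1.7–1.8 | 0.9123 | 0.4673 | 0.0103 | 8.6 |
| 1.8–2 | 1.0121 | 0.5101 | 0.0118 | 9.6 |
| 2–2.25 | 1.1995 | 0.5990 | 0.0208 | 9.6 |
| 2.25–2.5 | 1.3846 | 0.6847 | 0.0297 | 8.9 |
| 2.5–3 | 1.5096 | 0.7202 | 0.0357 | 9.2 |
| 3–∞ | 1.6500 | 0.6979 | 0.0424 | 10.1 |

**Secondly, we bound the probability of capture.** Let $\kappa(p)$ be the probability that a scattering event goes through the cascade and ends in the ball $p\le1/2$, whose volume is $\mathcal V=\pi/6$. We claim that, for all $p$,

$$\kappa/\mathcal V-0.024\,\Delta_2\ge0.01. \tag{12}$$

Thus an atom either has a definite chance of capture or loses energy on average.

The sum of two isotropic vectors of lengths $r_2$ and $r_3$ has the density $1/(8\pi r_2r_3q)$ for $0.084<q<0.88$. Adding the third vector averages the odd extension of $q$ times this density over a window $\pm r_1$. The cascade recoil therefore has the density

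$$\rho(q)=\frac{t(q)}{8\pi r_2r_3\,q},$$

where $t$ is piecewise linear through the points $(0,0)$, $(0.036,0.3)$, $(0.204,1)$, $(0.76,1)$ and $(1,0)$.

This density is radially non-increasing, and so is its convolution with the ball. The chance of capture is thus a non-increasing function of $|\mathbf p+\mathbf n|$, and hence of $x$. For $p\le2$, the weight $w(x)$ also decreases on $[-p,p]$. By Chebyshev's integral inequality, replacing $w$ by a constant can only lower $\kappa$.

For constant $w$, the total kick $\mathbf n+\mathbf q$ in the cascade branch has, at radius $s$, the density

$$\sigma(s)=\frac{0.789}{16\pi r_2r_3\,s}\int_{|s-1|}^1t(q)\,dq\ \ge\ 0.0734\,\frac{(0.88-|s-1|)_+}{s}. \tag{13}$$

Here we used $\int_y^1t\,dq\ge0.8977\,(0.88-y)_+$. On $[0,0.76]$ this follows from concavity and the endpoint values 0.7906 and 0.12. Beyond 0.76 it follows from $(1-y)^2/0.48\ge0.88-y$.

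For $p\le2$, then, $\kappa/\mathcal V$ is at least the average of $\sigma$ over a ball of radius 1/2 centred at distance $p$.

- For $p\le1/2$, the average of $1/s$ over this ball is at most 3. The average of $\sigma$ is at least $0.0734\,(1-0.12\times3)=0.0734\times0.64$.
- For $p\ge1/2$, the average equals $p^{-1}\int_{-1/2}^{1/2}6(\tfrac14-y^2)(p+y)\,\sigma(p+y)\,dy$. This is at least $0.0734\,h(p)/p$, where

$$h(p)=0.88-|p-1|-\left(\tfrac12-|p-1|\right)_+^3\left(\tfrac32+|p-1|\right).$$

The function $h$ is concave, with $h(1/2)=0.38$ and $h(1)=0.6925$. Hence $h\ge0.64\,p$ on $[1/2,1]$, and the bound $0.0734\times0.64$ holds for all $p\le1$.

On the intervals between 1 and 1.8, we evaluate the decreasing function $h/p$ at the right end. Beyond 1.8 we use only $\kappa\ge0$. In every interval we use Eq. (9) with $\mu$ taken at the left end. This gives the fourth column of Table 1 and proves Eq. (12).

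**Finally, we combine the two estimates** in a Lyapunov function [21]. Call an atom *stored* if it is dark and has $p\le1/2$. Put $K=3/2+0.27/r_{\rm out}$ and $V=V_1+V_2+V_3\ge0$, where

$$V_1=0.04K\epsilon^3,\qquad V_2=100\,C\left[0.024\,\epsilon+\frac{\mathbf 1_{\text{not stored}}}{\beta\mathcal V}\right],\qquad V_3=\frac{\epsilon}{r(p)}\,\mathbf 1_{\text{dark},\ p\ge a}.$$

Write $\mathcal LV$ for the mean rate of change of $V$. There are three cases.

*Bright atoms.* Equation (11) gives $\mathcal LV_1\le K(10.1R-\epsilon)$. A scattering event stores the atom with probability at least $\beta\kappa$, and the filter can only lower $V_2$. Equation (12) therefore gives $\mathcal LV_2\le-CR$.

The filter contributes at most $\epsilon/2$ to $\mathcal LV_3$. Scattering ends in the dark level with probability below 0.32, so it contributes at most

$$\frac{0.32\,R\,(\epsilon+1.531)}{r_{\rm out}}\le\frac{0.27\,\epsilon+0.49\,R}{r_{\rm out}}.$$

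Since $C\ge10.1K+0.49/r_{\rm out}$, these terms add to $\mathcal LV\le-\epsilon$.

*Dark atoms with $p\ge a$.* The filter removes $V_3$ at the rate $r(p)$ and leaves $V_1$ and $V_2$ unchanged. Hence $\mathcal LV=-\epsilon$.

*Dark atoms with $p<a$.* The filter changes $V$ only if the atom is stored. It then acts at a rate of at most $r_{\rm in}$ and raises $V$ by $100C/(\beta\mathcal V)<601C$. An off-resonant scattering event ends at $\epsilon\le9$. It raises $V_1$, $V_2$ and $V_3$ by at most $2.9C$, $(21.6+601)C$ and $2.8C$, respectively. Hence $\mathcal LV\le630\,C(\ell+r_{\rm in})$, while $\epsilon<a^2$.

In all three cases $\mathcal LV\le\Theta-\epsilon$. The rates and the jumps are bounded, so we may average this inequality and integrate it over time. Using $V\ge0$, we obtain

$$\frac1t\int_0^t\langle\epsilon\rangle\,dt'\le\Theta+\frac{\langle V\rangle_{0}}t .$$

This proves the theorem. ∎

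**Resulting temperatures.** It remains to check the hypotheses for the filter of Eq. (5). Put $z_0=\pi/(4a)$.

For $p\le1/2$, the rate is largest at $z_0$, and

$$\int_0^{z_0}\sin^{2L}t\,dt\le\frac{\sin^{2L+1}z_0}{(2L+1)\cos z_0}.$$

For $p\ge a$, complete quarter periods fill at least half of $[0,z]$. By Wallis's inequality, the mean of $\sin^{2L}$ over each is at least $[\pi(L+\frac12)]^{-1/2}$. We may therefore take

$$r_{\rm out}=\frac{f}{2\sqrt{\pi(L+1/2)}},\qquad \frac{r_{\rm in}}{r_{\rm out}}=\sqrt{\frac{\pi}{L+1/2}}\;\frac{\tan z_0}{z_0}\,\sin^{2L}z_0. \tag{14}$$

Any value of $r_{\rm out}$ can be obtained by adjusting the UV intensity relative to the filter rate. Equations (1), (3), (7) and (14) give Table 2. The last row is the limit $a\to1/2$, $r_{\rm out}\to\infty$, with $L$ growing fast enough that $r_{\rm in}\to0$.

**Table 2.** Upper bounds on the long-time temperature of the whole ensemble.

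| Echoes $L$ | $a$ | $r_{\rm out}$ | $r_{\rm in}\le$ | $\Theta\le$ | $T\le$ |
|---|---|---|---|---|---|
| 15 | 1 | 0.4 | 7.0×10⁻⁶ | 1.341 | 13.7 μK |
| 40 | 0.75 | 1 | 4.7×10⁻⁶ | 0.804 | 8.2 μK |
| 700 | 0.55 | 4 | 8×10⁻⁷ | 0.473 | 4.8 μK |
| ∞ | 1/2 | ∞ | 0 | 0.404 | 4.1 μK |

No atoms are discarded, and the recycled hot atoms are included in $T$. Every entry lies below both the Doppler and the recoil temperature of the UV line.

**Practical limits.** The following are estimates and are not part of the theorem.

Like the Doppler limit, Table 2 refers to weak light and long times, but here the times are much longer. For the first row at 100 G/cm, one filter lasts about 0.5 ms, and roughly 15 filters are applied per scattering event. Equation (12) allows up to about 600 scattering events before an atom is stored. The bound thus applies on a scale of seconds or more, and the rows with large $L$ are of interest mainly as limits.

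Such times exceed those available in free fall. In principle they could be obtained in an isotropic harmonic trap of frequency $\omega$ common to both hyperfine levels, since each half period merely reverses position and momentum. One would flash the UV light at these instants and choose each gradient waveform orthogonal to $\cos\omega t$. The momentum would then evolve as above at a constant cloud size. We have not analysed anharmonicity or pulse errors.

The 671 nm photons of the cascade can also be reabsorbed by stored atoms, with a cross section of about 5×10⁻¹⁰ cm². In a Gaussian cloud of $N$ atoms and rms radius $s_0$, the mean column density seen by a photon is $N/(8\pi s_0^2)$. About a quarter of the scattering events emit a photon resonant with the dark level. Keeping the resulting loss small compared with 1/600 per event requires $N\ll10^7$ for $s_0=2$ mm. Our bound therefore does not extend to the 10⁹-atom cloud of Ref. [6], and we claim no gain over the phase-space density of 3×10⁻⁴ in Ref. [7].

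## 4 Conclusion

In summary, a recoil-free velocity filter allows a UV molasses of ⁶Li to cool below the limits set by the linewidth and the photon recoil. Without off-resonant scattering, the stationary dark population is given exactly by Eq. (6). With it, we have proved within the stated rate model that the whole ensemble reaches at most 8.2 μK with 40 echoes and at most 4.1 μK with a sharp filter. These values are four and eight times below the lowest temperature measured on the 2S–3P line, and the scheme requires no Raman lasers. Reaching them within the free-fall time, and at large optical depth, remains open.
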